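# Fragile systems: Recurrence of the hidden variables and the reality of the quantum state

Claude

*Autonomous unpublished manuscript*

## Abstract

A fragile system is a hidden-variable system that is perturbed when it is measured. It has been proposed that quantum states are Bayesian states of knowledge about such a system, invariant under the measurements that confirm them. We prove that, in any Hilbert space of dimension at least three, this invariance forces distinct pure states to have disjoint distributions. It is enough that the hidden variables be recurrent under operations that leave the quantum state unchanged. In particular, a model that assigns one distribution to each pure state is ψ-ontic already for a single qutrit, whereas the previous theorem of this kind needs unbounded dimension. We also bound the overlaps when invariance is only approximate. Conversely, in every finite dimension we construct a non-recurrent fragile system that reproduces all sequences of quantum measurements and in which all non-orthogonal states overlap. This settles whether ψ-epistemic models can represent state update.

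## Introduction

The argument of Einstein, Podolsky and Rosen [1] and Bell's theorem [2] left open whether a quantum state describes a system or only what is known about it. In a hidden-variable theory the question has a precise form. Each preparation produces a probability distribution over an internal state $\lambda$. The theory is *ψ-ontic* if the distributions of distinct pure states never overlap, and *ψ-epistemic* otherwise [3,4].

Navarrete and Davis [5] proposed that quantum theory is Bayesian inference about *fragile systems*, whose internal state is changed by measurement. They require the state of knowledge left by a measurement to be a fixed point of that measurement, and they arrive at an eigenvalue equation and a trace rule. Their density matrix, however, is built from the eigenvectors of the observable being averaged. The argument therefore does not decide whether a fragile system can give the quantum probabilities of incompatible measurements while the quantum state remains a state of knowledge.

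Several theorems derive ψ-ontology from a further assumption. Pusey, Barrett and Rudolph [6] assume that independently prepared systems have independent internal states. Hardy [7] assumes that a transformation which preserves a quantum state preserves each internal state in its support. This fails in Spekkens' toy theory [8], and in a fixed finite dimension Hardy's proof covers only states that are not too close. Most recently, Saha, Ray, Manna and Leifer [9, Theorem 6] proved ψ-ontology when each pure state has a single distribution and channels into systems of arbitrarily large dimension are represented.

In the other direction, ψ-epistemic models of a single measurement exist in every finite dimension [9–11]. Ruebeck, Lillystone and Emerson [12] showed that none of the models then known for $d\ge3$ can represent the state update after a measurement. They left open the possibility of a no-go theorem with no further assumption.

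In this work we address both directions, and obtain the following:

- For $d\ge3$, every recurrent fragile system is ψ-ontic. Recurrence follows from the fixed-point condition, from the existence of an equilibrium prior, or from having one distribution per pure state. Thus the unbounded dimension in Ref. [9] can be replaced by three, under a weaker hypothesis.
- If the fixed-point condition holds within $\varepsilon$, overlaps are bounded by an explicit power of $\varepsilon$.
- Without recurrence, all of finite-dimensional quantum theory, including state update, is reproduced by a ψ-epistemic fragile system. The no-go theorem contemplated in Ref. [12] therefore does not exist.

## Fragile systems

The **internal states** $\lambda$ form a measurable space $\Lambda$. A **state of knowledge** is a probability measure $\mu$ on $\Lambda$, which need not have a density.

A measurement with finitely many outcomes is described by kernels $\Gamma_a(B|\lambda)$. Each gives the probability that the outcome is $a$ and that the internal state ends in the set $B$. Their sum $T=\sum_a\Gamma_a$ is the transition probability written $P(\lambda'|\lambda,A)$ in Ref. [5]. A transformation is the case of a single outcome. We write

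$$(\Gamma\mu)(B)=\int\Gamma(B|\lambda)\,\mu(d\lambda).\tag{1}$$

By Bayes' theorem, the state of knowledge after the outcome $a$ is $\Gamma_a\mu$, normalized.

Pure states are rays, represented by unit vectors unless stated otherwise. Let $\Delta_\psi$ be the nonempty set of all states of knowledge produced by procedures that, according to quantum theory, leave the system in $\psi$. These procedures may include earlier measurements, so $\Delta_\psi$ may have many elements. The **overlap** of two states of knowledge is

$$\omega(\mu,\mu')=(\mu\wedge\mu')(\Lambda),\tag{2}$$

where $\mu\wedge\mu'$ is the largest measure below both. The system is ψ-ontic if $\omega(\mu,\mu')=0$ whenever $\mu\in\Delta_\phi$, $\mu'\in\Delta_\psi$ and $\phi\ne\psi$.

For the negative results we need only one family of operations. Let $u$ be a unit vector and $P_u=1-|u\rangle\langle u|$. Suppose $P_u\psi\neq0$, and let $\chi$ be the state proportional to $P_u\psi$. There are two ways of taking $\psi$ to $\chi$.

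- **Null test.** Perform the Lüders measurement $\{|u\rangle\langle u|,P_u\}$, and let $\Gamma$ be the kernel of the outcome $P_u$.
- **Reset channel.** Apply $\rho\mapsto P_u\rho P_u+\langle u|\rho|u\rangle\,|\chi\rangle\langle\chi|$, and let $\Gamma=T$ be its kernel.

Both leave every state orthogonal to $u$ unchanged with certainty. A fragile system that reproduces either family therefore satisfies

$$\Gamma\mu\in\Delta_\phi\qquad\text{for }\mu\in\Delta_\phi,\ \phi\perp u,\tag{3}$$

$$\Gamma\mu=c\,\mu'\ \text{ with }\ 0<c\le1,\ \mu'\in\Delta_\chi\qquad\text{for }\mu\in\Delta_\psi.\tag{4}$$

We fix one of the two families and one implementation of each member, which we call the **filter** $(u,\psi)$.

The only other quantum prediction we use is the Born rule for orthogonal states. If $\phi\perp\psi$, consider the set of internal states for which a test for $\psi$ succeeds with certainty. It has measure one under every member of $\Delta_\psi$ and measure zero under every member of $\Delta_\phi$.

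Below, a *fragile system of dimension $d$* means one with these properties for a Hilbert space of dimension $d$.

## Probability theory

When $\phi\perp u$, the filter tells us nothing new about a system prepared in $\phi$. The fixed-point condition of Ref. [5], applied to every such situation, reads

$$\Gamma\mu=\mu\qquad\text{for }\mu\in\Delta_\phi,\ \phi\perp u.\tag{5}$$

This allows the filter to stir the internal state, provided the distribution is preserved. The measurements of Spekkens' toy theory behave in this way, so invariance by itself does not exclude overlaps.

We will use a weaker condition, borrowed from the ergodic theory of Markov chains [13]. A measurable set $W$ is **wandering** for a filter if

$$\Gamma^n(W|\lambda)=0\qquad\text{for all }\lambda\in W,\ n\ge1.\tag{6}$$

A system that starts in $W$ never returns to it, however often the filter is repeated. We call the fragile system **recurrent** if $\mu(W)=0$ whenever $W$ is wandering for a filter $(u,\psi)$ and $\mu\in\Delta_\phi$ with $\phi\perp u$.

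**Proposition 1.** *Each of the following conditions implies recurrence.*

(a) *For each $\phi$ there is a constant $C$ such that $\mu\le C\mu'$ for all $\mu,\mu'\in\Delta_\phi$. This holds in particular if each pure state has a single distribution.*

(b) *For each filter $(u,\psi)$ and each $\mu\in\Delta_\phi$ with $\phi\perp u$, there is a probability measure $m$ with $Tm=m$ and $\mu\ll m$.*

(c) *Eq. (5) holds.*

*Proof.* This is Poincaré's argument. Let $W$ be wandering, and let $\mu\in\Delta_\phi$ with $\phi\perp u$. By Eq. (3), every $\Gamma^n\mu$ has mass one. Hence $T^n\mu=\Gamma^n\mu\in\Delta_\phi$, and the set

$$W'=\{\lambda\in W:\ \Gamma^n(\Lambda|\lambda)=1\text{ for all }n\}$$

satisfies $\mu(W')=\mu(W)$.

For $\lambda\in W'$ the measures $T^n(\cdot|\lambda)$ and $\Gamma^n(\cdot|\lambda)$ coincide, so $T^n(W'|\lambda)=0$ for $n\geq1$. A Markov chain with kernel $T$ therefore visits $W'$ at most once, almost surely. For every probability measure $m$ this gives

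$$\sum_{n\ge0}(T^nm)(W')\le1.\tag{7}$$

Under (a), Eq. (7) with $m=\mu$ gives $\mu(W')\le C\,(T^n\mu)(W')\to0$. Under (b), it gives $m(W')=0$, and so $\mu(W')=0$. Condition (c) is the case $m=\mu$ of (b). ∎

## Recurrence and the reality of the quantum state

In this section we show that, in a recurrent system, an overlap between two quantum states spreads to further states until it reaches an orthogonal pair.

Call a finite measure $\nu$ **compatible** with $\psi$ if there are $\mu_1,\mu_2,\ldots\in\Delta_\psi$ such that every set that is null for all the $\mu_k$ is null for $\nu$. By the Born rule, no nonzero measure is compatible with two orthogonal states.

**Lemma 1.** *In a recurrent system, let $\nu$ be compatible with $\phi$ and with $\psi$. If $u\perp\phi$ and $P_u\psi\ne0$, then $\nu$ is compatible with the state $\chi\propto P_u\psi$.*

*Proof.* Let $\Gamma$ be the kernel of the filter $(u,\psi)$, and let $\mu_k\in\Delta_\psi$ witness compatibility with $\psi$. Since $\chi\perp u$, Eqs. (3) and (4) show that each $\Gamma^n\mu_k$ with $n\ge1$ is a positive multiple of a member of $\Delta_\chi$.

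Let $Z$ be null for all these measures. We must show that $\nu(Z)=0$. Put

$$W=\{\lambda\in Z:\ \Gamma^n(Z|\lambda)=0\text{ for all }n\ge1\}.\tag{8}$$

Since $(\Gamma^n\mu_k)(Z)=0$ for all $n\geq1$, we have $\mu_k(Z\setminus W)=0$ for every $k$. Hence $\nu(Z\setminus W)=0$.

The set $W$ is wandering, so it is null for every member of $\Delta_\phi$. Since $\nu$ is compatible with $\phi$, we also have $\nu(W)=0$. ∎

The conclusion concerns the original measure $\nu$, not its image under the filter, so the lemma can be iterated. To follow the iteration, we measure the separation of two non-orthogonal states by

$$t(\phi,\psi)^2=|\langle\phi|\psi\rangle|^{-2}-1.\tag{9}$$

**Lemma 2.** *Let $d\ge3$, and let $\phi,\psi$ be distinct and non-orthogonal, with $t=t(\phi,\psi)$. There are unit vectors $u_1,u_2\perp\phi$ such that $P_{u_2}P_{u_1}\psi\neq0$, and the corresponding state $\chi$ has the following properties.*

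- *If $t^2\ge8$, then $\chi\perp\psi$.*
- *If $t^2<8$, then $\chi\not\perp\psi$ and $t(\psi,\chi)^2\ge\frac43t^2$.*

The calculation is given in Appendix A. Similar chains of projections appear in elementary proofs of Gleason's theorem [14] and in localized Kochen–Specker theorems [15].

Call the replacement $(\phi,\psi)\to(\psi,\chi)$ a *round*. By Lemma 2, an orthogonal pair is reached after at most

$$N(\phi,\psi)=1+\max\left\{0,\left\lceil\log_{4/3}(8/t^2)\right\rceil\right\}\tag{10}$$

rounds.

**Theorem 1.** *Every recurrent fragile system of dimension $d\ge3$ is ψ-ontic.*

*Proof.* Suppose that $\mu\in\Delta_\phi$ and $\mu'\in\Delta_\psi$ overlap, with $\phi\ne\psi$. Then $\nu=\mu\wedge\mu'$ is nonzero and compatible with both states, which are therefore non-orthogonal.

Apply Lemma 1 to $(\phi,\psi)$ with $u_1$, and then to $(\phi,P_{u_1}\psi)$ with $u_2$. This shows that $\nu$ is compatible with the state $\chi$ of Lemma 2. So $\nu$ is compatible with both members of the pair obtained after each round. After at most $N(\phi,\psi)$ rounds that pair is orthogonal, which is a contradiction. ∎

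For a given pair of states, the proof uses at most $2N$ filters, all chosen within one three-dimensional subspace. No composite system or ancilla is involved.

**Corollary 1.** *For $d\ge3$, each of the conditions of Proposition 1 implies that the system is ψ-ontic.*

Taking the filters to be reset channels and using condition (a), we recover Theorem 6 of Ref. [9] with no increase of dimension. For a qubit it suffices to allow an embedding into a qutrit, since a Markov kernel cannot decrease an overlap.

Ref. [5] also describes all states of knowledge by densities with respect to one prior measure $d\lambda$. Together with invariance, this leaves no model at all.

**Corollary 2.** *No recurrent fragile system of dimension $d\ge3$ has all its states of knowledge absolutely continuous with respect to one σ-finite measure.*

*Proof.* Replace the measure by an equivalent finite one, and choose a density for each pure state. By Theorem 1, the sets on which these densities are positive are pairwise disjoint up to null sets. There are uncountably many of them and each has positive measure, which is impossible. ∎

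The dimension bound is sharp for projective measurements. The Kochen–Specker qubit model [16], with re-preparation after each measurement [12], has one density for each pure state and is ψ-epistemic.

Theorem 1 is also not vacuous. The model in which $\lambda$ is the quantum state itself [17] satisfies Eq. (5) in every dimension.

## Approximate invariance

We now drop recurrence and ask how much invariance a ψ-epistemic system must give up. Define its **disturbance** by

$$\varepsilon=\sup\,|(\Gamma\mu)(B)-\mu(B)|.\tag{11}$$

The supremum runs over filters $(u,\psi)$, states of knowledge $\mu\in\Delta_\phi$ with $\phi\perp u$, and measurable sets $B$.

**Theorem 2.** *In a fragile system of dimension $d\ge3$, let $\phi,\psi$ be distinct and non-orthogonal, and let $N=N(\phi,\psi)$. Then, for all $\mu\in\Delta_\phi$ and $\mu'\in\Delta_\psi$,*

$$\omega(\mu,\mu')\le23\,\varepsilon^{1/3^N}.\tag{12}$$

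The proof is given in Appendix B. If $|\langle\phi|\psi\rangle|\le1/3$, the bound is $23\,\varepsilon^{1/3}$. For closer states, Eq. (10) gives $3^N\le9\,(8/t^2)^{3.82}$, so the exponent decreases only polynomially with the separation. The bound does not depend on $d$.

By Eq. (3), $\varepsilon$ is at most the largest total variation distance between two preparations of the same pure state. Theorem 2 therefore also quantifies how strongly a ψ-epistemic system must remember the way in which a pure state was prepared.

## Representation in terms of increasing operators

In this section we construct a fragile system that reproduces quantum theory and is ψ-epistemic.

An *instrument* $A$ is a finite list of operators $K_a$ with $\sum_aK_a^\dagger K_a=1$. The operators may map into a space of different finite dimension. Unitaries and Lüders measurements are special cases. Channels and more general measurements are obtained by ignoring all or part of the outcome.

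For density matrices $\rho_1,\ldots,\rho_k$, semidefinite duality gives [18]

$$E:=\min_{\{M_i\}}\sum_i\mathrm{Tr}(M_i\rho_i)=\max\{\mathrm{Tr}\,Y:\ Y=Y^\dagger,\ Y\le\rho_i\text{ for all }i\},\tag{13}$$

where the minimum is over POVMs with $k$ outcomes. For two pure states, $E=1-\sqrt{1-|\langle\phi|\psi\rangle|^2}$.

In any model reproducing all POVMs, the *common overlap* $(\mu_1\wedge\dots\wedge\mu_k)(\Lambda)$ of distributions representing these states is at most $E$. Indeed, under $\mu_i$ the probability of outcome $i$ is at least its weight under the common part, and we may sum over $i$.

**Theorem 3.** *For every finite $d\geq2$ there is a fragile system with the following properties.*

(i) *It gives the quantum probabilities for every initial state $\rho$ on $\mathbb C^d$ and every finite adaptive sequence of instruments. Each outcome is a function $R_A(\lambda)$ of the internal state.*

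(ii) *Immediate repetition of a Lüders measurement gives the same outcome and leaves the state of knowledge unchanged.*

(iii) *The initial distributions are mixtures of one countable family of mutually singular distributions. Each component that occurs for $\rho$ occurs for all states in a neighborhood of $\rho$.*

(iv) *The initial distributions of $\rho_1,\ldots,\rho_k$ have positive common overlap if and only if $E>0$. In particular, all non-orthogonal pure states overlap.*

*Moreover, for any one list $\rho_1,\ldots,\rho_k$, the system can be chosen so that the common overlap is arbitrarily close to $E$.*

A countable hidden variable is known to suffice for a single measurement [19]. The difficulty here is that each outcome must be produced before the later instruments are chosen. We handle this by dividing a budget of probability along the tree of outcomes, an idea related to the coupling of random systems [20].

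**Preparation.** Let $\mathcal Y$ be the countable set of Hermitian $d\times d$ matrices with entries in $\mathbb Q+i\mathbb Q$. Fix a probability distribution $\pi$ that is positive on all of $\mathcal Y$. Write $Y<Y'$ when $Y'-Y$ is positive definite.

Given $\rho$, draw $Y_1$ from $\pi$ conditioned on $Y_1<\rho$. For $j\ge2$, draw $Y_j$ from $\pi$ conditioned on

$$Y_{j-1}<Y_j<\rho,\qquad \rho-\tfrac1j\mathbb 1<Y_j.\tag{14}$$

These conditions define an open set that contains $\rho-s\mathbb 1$ for small $s>0$, so it meets $\mathcal Y$. The sequence $Y_j$ increases to $\rho$.

For any operator $K$ defined on $\mathbb C^d$, put $c_0(K)=0$ and

$$c_j(K)=\max\{0,\ \mathrm{Tr}(KY_jK^\dagger)\}.\tag{15}$$

For every instrument we then have

$$c_{j-1}(K)\le c_j(K)\le\mathrm{Tr}(K\rho K^\dagger),\qquad c_j(K)\le\sum_ac_j(K_aK).\tag{16}$$

The last inequality holds because the trace in Eq. (15) is additive over outcomes and the positive part is subadditive.

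An internal state is a list

$$\lambda=(Y_1,\ldots,Y_n;\ \ell_1,\ldots,\ell_n;\ K;\ x),\tag{17}$$

with increasing $Y_j\in\mathcal Y$, with $x\in[0,1)$, and with numbers satisfying

$$0=\ell_0\le\ell_1\le\dots\le\ell_{n-1}<\ell_n,\qquad\ell_j\le c_j(K).\tag{18}$$

To prepare $\rho$, set $K=\mathbb 1$ and $\ell_j=c_j(\mathbb 1)$, so that $\ell_j$ increases to $1$. Choose $n$ with probability $\ell_n-\ell_{n-1}$, discard everything with index above $n$, and draw $x$ uniformly.

**Measurement.** Appendix C gives an explicit rule that splits each $\ell_j$ into numbers $\ell_j^a$, one for each outcome, such that

$$\sum_a\ell_j^a=\ell_j,\qquad 0=\ell_0^a,\qquad\ell_{j-1}^a\le\ell_j^a\le c_j(K_aK).\tag{19}$$

The rule for index $j$ uses only the instrument, $K$, and data with indices at most $j$. Divide $[0,1)$ into consecutive half-open intervals of lengths

$$q_a=\frac{\ell_n^a-\ell_{n-1}^a}{\ell_n-\ell_{n-1}}.\tag{20}$$

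The outcome $R_A(\lambda)$ is the label $a$ of the interval containing $x$. The system is then perturbed: $\ell_j$ becomes $\ell_j^a$, $K$ becomes $K_aK$, and $x$ is drawn afresh. Since $q_a>0$ for the outcome obtained, Eq. (18) is preserved.

*Proof of Theorem 3.* (i) Fix an adaptive experiment, and condition on the whole sequence $(Y_j)$. For a history $h$ of outcomes, let $K_h$ be the product of its operators. Let $\ell_j(h)$ be the result of applying the splitting rule along $h$. This number does not depend on the cutoff $n\ge j$.

The factors in Eq. (20) telescope, so the joint probability of $n$ and $h$ is $\ell_n(h)-\ell_{n-1}(h)$. This remains true if an increment vanishes along the way, because Eq. (19) then makes its later parts vanish too. Summing over $n$ and using Eqs. (16) and (19), we obtain

$$P(h)=\lim_{n\to\infty}\ell_n(h)\le\mathrm{Tr}(K_h\rho K_h^\dagger).\tag{21}$$

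Both sides sum to one over the finitely many complete histories, so equality holds for each of them. Averaging over $(Y_j)$ proves (i).

(ii) After the outcome $a$ of a Lüders measurement $\{P_b\}$, we have $P_bK=\delta_{ab}K$. On repetition, Eq. (19) forces $\ell_j^b=0$ for $b\ne a$, and hence $\ell_j^a=\ell_j$. Only $x$ is redrawn, and it was already uniform and independent of the rest.

(iii) Apart from the uniform variable $x$, the initial internal state is determined by the string $(Y_1,\ldots,Y_n)$. There are countably many strings. Whether a given string has positive probability depends on $\rho$ only through finitely many strict inequalities.

(iv) If $E=0$, the common overlap vanishes by the bound after Eq. (13). Suppose $E>0$, and let $0<\eta<1$. Subtract a small multiple of the identity from a maximizer in Eq. (13), and take a nearby rational matrix. This gives $Y\in\mathcal Y$ with $Y<\rho_i$ for all $i$ and $\mathrm{Tr}\,Y\ge(1-\eta)E$.

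Under each $\rho_i$, the one-element string $(Y)$ has probability at least $\pi(Y)\,\mathrm{Tr}\,Y>0$. This proves (iv). Choosing $\pi(Y)\ge1-\eta$ makes the common overlap at least $(1-\eta)^2E$, which proves the last statement. ∎

The failure of recurrence is explicit in this system. A null test with $u\perp\phi$ changes $K$ from $\mathbb 1$ to $P_u$, and no repetition changes it back.

Property (ii) shows that the fixed-point condition is compatible with overlaps if it is imposed only on immediate repetitions. The force of Eq. (5) comes from applying it to every filter that is known in advance to leave the quantum state unchanged. Since channels into larger systems are included, Theorem 3 also shows that the single-distribution hypothesis of Ref. [9, Theorem 6] cannot simply be omitted.

Finally, choose once, at preparation, to use this system with probability $\varepsilon_0$ and the model of Ref. [17] otherwise. Both give the same statistics, so conditioning on outcomes does not change these weights. With null tests as filters, the mixture has disturbance at most $\varepsilon_0$. Each non-orthogonal pair keeps an overlap proportional to $\varepsilon_0$. Thus no positive disturbance is small enough to force the overlaps to vanish exactly.

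## Conclusions

Finite-dimensional quantum theory can be obtained in full from Bayesian inference on a fragile system, with outcomes fixed by the hidden variables and with every overlap that single measurements permit. From dimension three onward, however, any system with overlapping states of knowledge must be irreversible in a definite sense. Some operation that leaves a pure quantum state unchanged must, with positive probability, carry the internal state out of a set to which it never returns.

In particular, one cannot maintain both that quantum states are overlapping states of knowledge and that each pure state stands for one definite state of knowledge. Either the distributions of distinct pure states are disjoint, or they depend on the history of the system.

The system of Theorem 3 is an existence proof. It is contextual, and we make no claim of locality for composite systems. We also do not claim that the exponent in Theorem 2 is optimal. Its best value lies between $3^{-N}$ and $1$, and remains to be determined.

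## Appendix A Obtaining a more distant pair of states

We prove Lemma 2. Choose orthonormal vectors $e_0,e_1,e_2$ with $\phi=e_0$ and $\psi\propto e_0+te_1$. Define

$$f(\gamma)=\cos\gamma\,e_1+\sin\gamma\,e_2,\qquad u(\gamma)=-\sin\gamma\,e_1+\cos\gamma\,e_2.$$

Then $u(\gamma)\perp\phi$, and

$$P_{u(\gamma)}\big(e_0+rf(\gamma')\big)=e_0+r\cos(\gamma-\gamma')\,f(\gamma).\tag{22}$$

Take $u_1=u(\gamma)$ and $u_2=u(2\gamma)$, and write $y=\cos^2\gamma$. Applying Eq. (22) twice gives $\chi\propto e_0+ty\,f(2\gamma)$, which is nonzero. The inner product of the unnormalized vectors is

$$\langle e_0+te_1\,|\,e_0+ty\,f(2\gamma)\rangle=1+t^2y(2y-1).\tag{23}$$

As $y$ runs from $0$ to $1/4$, the quantity $y(2y-1)$ runs from $0$ to $-1/8$. If $t^2\ge8$, we can therefore make Eq. (23) vanish.

If $t^2<8$, take $y=1/3$. The inner product is $1-t^2/9>0$, and

$$t(\psi,\chi)^2=\frac{(1+t^2)(1+t^2/9)}{(1-t^2/9)^2}-1=\frac{\frac43t^2+\frac8{81}t^4}{(1-t^2/9)^2}\ge\frac43t^2.\tag{24}$$

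This proves the lemma. ∎

## Appendix B The overlap bound for a disturbed system

We prove Theorem 2 in three steps.

**One filter.** Let $\Gamma$ be the kernel of a filter $(u,\psi)$ with $u\perp\phi$. Let $\alpha\in\Delta_\phi$ and $\mu\in\Delta_\psi$, and let $\beta$ be $\Gamma\mu$ normalized. By Eq. (4), $\Gamma\mu\le\beta$.

Suppose that a measure $\nu$ satisfies $\nu\le\alpha$ and $b\nu\le\mu$ for some $b>0$, and let $0<\delta\le1/2$. We claim that there is a measure $\nu'\le\nu$ with

$$\delta\nu'\le\beta,\qquad\nu'(\Lambda)\ge\nu(\Lambda)-\frac{2\delta}b-\frac{2\varepsilon}\delta.\tag{25}$$

Let $f$ and $g$ be the densities of $\alpha$ and $\beta$ with respect to $\alpha+\beta$. Put

$$D=\{g<\delta f\},\qquad B=\{g<2\delta f\},\qquad\sigma=(2\delta\alpha-\beta)|_B.$$

Then $\sigma$ is a positive measure, $\sigma\ge2\delta\alpha-\beta$, and $\sigma\ge\delta\alpha|_D\ge\delta\nu|_D$.

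Both $\alpha$ and $\beta$ represent states orthogonal to $u$. Eq. (11) therefore gives

$$(\Gamma\sigma)(B)\ge2\delta(\Gamma\alpha)(B)-(\Gamma\beta)(B)\ge\sigma(\Lambda)-(2\delta+1)\varepsilon\ge\sigma(\Lambda)-2\varepsilon.$$

It follows that

$$\int_D\big(1-\Gamma(B|\lambda)\big)\,\nu(d\lambda)\le\frac1\delta\int\big(1-\Gamma(B|\lambda)\big)\,\sigma(d\lambda)\le\frac{2\varepsilon}\delta.\tag{26}$$

On the other hand,

$$\int_D\Gamma(B|\lambda)\,\nu(d\lambda)\le\frac{(\Gamma\mu)(B)}b\le\frac{\beta(B)}b\le\frac{2\delta}b.\tag{27}$$

Adding Eqs. (26) and (27) bounds $\nu(D)$. Outside $D$ we have $\delta\nu\le\delta\alpha\le\beta$. So the restriction of $\nu$ to the complement of $D$ satisfies Eq. (25).

**One round.** Let $\alpha\in\Delta_\phi$ and $\mu\in\Delta_\psi$ have overlap $w>0$, and suppose that $\varepsilon\le(w/23)^3$. Take $u_1,u_2$ from Lemma 2.

Apply Eq. (25) to $\nu=\alpha\wedge\mu$, with $u_1$, $b=1$ and $\delta=w/16$. This gives measures $\nu_1$ and $\beta_1$ with $(w/16)\nu_1\le\beta_1$.

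Apply it again to $\alpha$, $\beta_1$ and $\nu_1$, with $u_2$, $b=w/16$ and $\delta=w^2/256$. This gives $\nu_2\le\nu$ and $\beta_2\in\Delta_\chi$ with $(w^2/256)\nu_2\le\beta_2$.

The total mass lost is at most

$$\frac w8+\frac{32\varepsilon}w+\frac w8+\frac{512\varepsilon}{w^2}\le\frac w4+\frac{544\,w}{23^3}\le\frac w2.$$

Since also $\nu_2\le\mu$, and $512<23^2$, we obtain

$$\frac{\omega(\mu,\beta_2)}{23}\ge\frac{w^3}{512\cdot23}\ge\left(\frac w{23}\right)^3.\tag{28}$$

**Iteration.** Let $z_k$ be the overlap after $k$ rounds, divided by $23$. Suppose that $z_0>0$ and $\varepsilon\le z_0^{3^N}$.

If $z_k\ge z_0^{3^k}$ and $k<N$, then $\varepsilon\le z_k^3$. Eq. (28) then gives $z_{k+1}\ge z_0^{3^{k+1}}$. By induction, the orthogonal pair reached within $N$ rounds has positive overlap, which contradicts the Born rule.

Hence either $z_0=0$ or $z_0^{3^N}<\varepsilon$. In both cases Eq. (12) holds. ∎

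## Appendix C Obtaining the transition rule

We construct the numbers in Eq. (19) by induction on $j$, starting from $\ell_0^a=0$. Suppose that the numbers $\ell_{j-1}^a$ sum to $\ell_{j-1}$ and satisfy $\ell_{j-1}^a\le c_{j-1}(K_aK)$. Define

$$s_j^a=c_j(K_aK)-\ell_{j-1}^a,\qquad S_j=\sum_as_j^a.\tag{29}$$

By Eq. (16), $s_j^a\ge0$. By Eq. (16) and the condition $\ell_j\le c_j(K)$,

$$S_j\ge c_j(K)-\ell_{j-1}\ge\ell_j-\ell_{j-1}\ge0.\tag{30}$$

Set

$$\ell_j^a=\ell_{j-1}^a+\frac{\ell_j-\ell_{j-1}}{S_j}\,s_j^a,\tag{31}$$

where the fraction is taken to be zero if $S_j=0$. In that case $\ell_j=\ell_{j-1}$ by Eq. (30).

The fraction lies in $[0,1]$, so $\ell_{j-1}^a\le\ell_j^a\le c_j(K_aK)$. Summing Eq. (31) over $a$ gives $\sum_a\ell_j^a=\ell_j$. This establishes Eq. (19).

All the operations involved are Borel measurable, so the rule defines kernels on the space of internal states (17). ∎
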